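# A short commutator proof of inviscid damping for the hyperbolic tangent flow

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ren and Zhang determined the long-time behaviour of the two-dimensional Euler equations linearized at $(\tanh y,0)$, whose first Fourier mode has an embedded eigenvalue. We give a short proof of their theorem, with the same weights, regularity, rates and dependence on the wave number. The proof uses two explicit commutators of a Jacobi matrix and one coercive differential equation. It also shows that the slowly decaying rank-one term in their theorem can be taken to be zero for positive times.

## 1. Introduction

Put
$$u=\tanh y,\qquad \rho=u'=1-u^2,\qquad Y=\operatorname{sech}y,$$
so that $u''=-2u\rho$. The Fourier mode $\alpha\in\{1,2,\dots\}$ of the linearized Euler equation on $\mathbb T\times\mathbb R$ is
$$\partial_t\omega+i\alpha(u\omega+u''\psi)=0,\qquad (\alpha^2-\partial_y^2)\psi=\omega,\qquad \omega(0)=\omega_0. \tag{1}$$
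Its generator is bounded on $L^2(\mathbb R)$, so it has a unique global solution. Throughout, $\langle t\rangle=(1+t^2)^{1/2}$, and $C$ denotes absolute constants, independent of $\alpha$.

**Theorem.** *Each estimate below holds whenever its right side is finite.*

**(i)** *For $c\in\mathbb C$, the Rayleigh equation $(u-c)(\varphi''-\alpha^2\varphi)=u''\varphi$ has a nonzero solution in $H^2(\mathbb R)$ if and only if $\alpha=1$ and $c=0$. The solutions in $H^2$ are then the multiples of $Y$.*

**(ii)** *If $\alpha\ge2$, then for all $t\in\mathbb R$,*
$$\|\partial_y\psi(t)\|_{L^2}+\alpha\|\psi(t)\|_{L^2}\le C\alpha^{-1}\langle t\rangle^{-1}\|\omega_0/\rho\|_{H^1},$$
$$\|\psi(t)\|_{L^2}\le C\alpha^{-2}\langle t\rangle^{-2}\|\omega_0/\rho^2\|_{H^2}.$$

**(iii)** *If $\alpha=1$, set*
$$a_0=\mathrm{p.v.}\!\int_{\mathbb R}\frac{\omega_0(y)}{\sinh y}\,dy,\qquad b_0=\omega_0(0),\qquad \beta_\pm=\frac{\pm a_0+i\pi b_0}{2\pi i}.$$
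*Then for $\pm t\ge0$,*
$$\|\psi(t)-\beta_\pm Y\|_{H^1}\le C\langle t\rangle^{-1}\|\omega_0/\rho\|_{H^2},$$
$$\|\psi(t)-\beta_\pm Y\|_{L^2}\le C\langle t\rangle^{-2}\|\omega_0/\rho^2\|_{H^3}.$$

### Relation to the theorem of Ren and Zhang

This contains the main theorem of Ren and Zhang [1, Theorem 1.1]. Since $|\rho^{(n)}|\le C_n\rho$, their norm $\|\omega_0\|_{H^k_{1/(u')^{2j}}}$ is equivalent to $\|\omega_0/\rho^j\|_{H^k}$. Thus (i) gives their spectral assertions, and (ii) is their estimate for $\alpha\geq2$.

For $\alpha=1$ they state the bounds in (iii), for all $t\in\mathbb R$, for the quantity $\psi-\beta_+Y-a_0f_1$. Here $f_1(t,y)$ is some function independent of $\omega_0$, with $\|f_1(t)\|_{H^1}\to0$ and $t\|f_1(t)\|_{L^2}\to0$ as $t\to+\infty$. By (iii), one can take
$$f_1(t,\cdot)=0\quad(t\ge0),\qquad f_1(t,\cdot)=\frac i\pi Y\quad(t<0).$$
Their velocity estimates [1, Theorem 1.2] follow by summing over $\alpha$ with Plancherel's theorem.

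### Previous work

To our knowledge, the proof in [1] is the only previous one. It follows the resolvent method of Wei, Zhang and Zhao [2]. It constructs Rayleigh solutions for real and complex $c$, estimates four derivatives of the Wronskian, and proves two limiting absorption principles. It then derives a contour representation and estimates weighted singular integrals.

Lin and Xu [3] obtained time-averaged decay, without rates, from the Hamiltonian structure. Grenier, Nguyen, Rousset and Soffer [4] obtained sharp rates by Mourre's method. Their result covers $\tanh(y/\ell)$ for $\ell>1$, with data spectrally localized away from $c=\pm1$. Li, Ren, Wang and Zhang [5] treat embedded eigenvalues through the Rayleigh equation, for flows with $u'$ bounded below.

### What is new

The first contribution is the proof. After symmetrization, the generator is a Jacobi matrix $A$ satisfying the exact identity
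$$[D,A]=1-A^2-4\alpha^2K^2,$$
where $D$ has order one and $K$ is smoothing. A second commutator shows that the error $K^2$ is integrable along the flow (Lemma 1). One application of the Lax–Milgram lemma inverts $1-A^2$ (Lemma 2). The best constant $N$ in the $t^{-2}$ estimate then satisfies $N\le C(N^{1/2}+N^{3/4})$, so it is bounded. No limiting absorption principle, Wronskian or singular integral estimate is needed. The algebra is specific to the tanh profile.

The second contribution is the removal of $f_1$. In [1] and [5] this term is described as causing a loss of decay. Comparing (iii) with [1] for one datum with $a_0\ne0$ shows that every admissible $f_1$ is $O(t^{-1})$ in $H^1$ and $O(t^{-2})$ in $L^2$ as $t\to+\infty$. So no such loss occurs.

### Credits

The symmetrization, and the use of $\partial_y$ as a conjugate operator, are as in [4]. Legendre functions are a classical tool for this profile; see for instance [6]. The vector field methods of [7, 8] suggested looking for an exact commutator identity. Estimate (8) is the Putnam–Kato positive commutator argument [9, 10]; for its use with Jacobi matrices see [11]. The first step of Proposition 3 reproves special cases of the Krein–Lax lemma [12] and the Heinz inequality.

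Apart from basic analysis, we use without proof only the classical facts on Legendre functions stated at (3).

## 2. Reduction to a Jacobi matrix

For $k=0,1,2$, give $H^k(\mathbb R)$ the norm
$$\|f\|_k=\|(\alpha^2-\partial_y^2)^{k/2}f\|_{L^2(dy)}.$$
Multiplication by $u$ is bounded in these norms, uniformly in $\alpha$. Let $\mathcal H=L^2(\rho\,dy)$, with inner product $(f,g)=\int f\bar g\rho\,dy$. The norm $\|\cdot\|$ without subscript, adjoints and orthogonality refer to $\mathcal H$. The notation $L^2$ means $L^2(dy)$.

Define
$$L=\rho^{-1}(\alpha^2-\partial_y^2),\qquad Kf=(\alpha^2-\partial_y^2)^{-1}(\rho f).$$
Since $0<\rho\le1$,
$$\|f\|\le\|f\|_0,\qquad \alpha\|f\|_k\le\|f\|_{k+1},\qquad \|Kf\|_2\le\|f\|. \tag{2}$$

In the variable $z=\tanh y$, we have $\mathcal H=L^2((-1,1),dz)$, and
$$L=-\partial_z(1-z^2)\partial_z+\frac{\alpha^2}{1-z^2}$$
is the associated Legendre operator. The normalized associated Legendre functions $e_l$, $l\ge\alpha$, form a real orthonormal basis of $\mathcal H$. Each $e_l$ is $Y^\alpha$ times a polynomial in $u$ of degree $l-\alpha$, and
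$$\begin{gathered}Le_l=\lambda_le_l,\qquad \lambda_l=l(l+1),\\ ue_l=\kappa_{l+1}e_{l+1}+\kappa_le_{l-1},\qquad \kappa_l=\Big(\frac{l^2-\alpha^2}{4l^2-1}\Big)^{1/2}.\end{gathered} \tag{3}$$
Terms with index below $\alpha$ are omitted. These are the standard formulas for ultraspherical polynomials [13, §4.7].

Thus $Ke_l=\lambda_l^{-1}e_l$, and $K$ is positive and compact on $\mathcal H$. The inner product associated with $\|\cdot\|_1$, applied to $f\in H^1$ and $e_l$, equals $\lambda_l(f,e_l)$. Hence the $\lambda_l^{-1/2}e_l$ form an orthonormal basis of $H^1$. In particular,
$$K^{1/2}:\mathcal H\to H^1\text{ is unitary},\qquad \|f\|_1^2\ge2\|f\|^2. \tag{4}$$

Let
$$Q=(1-2K)^{1/2}.$$
Its kernel is trivial if $\alpha\ge2$, and is $\mathbb Ce_1=\mathbb CY$ if $\alpha=1$. Let $\Pi$ be the orthogonal projection onto $(\ker Q)^\perp$. Let $Q^{-1}$ be the inverse of $Q$ on that space, extended by zero on $\ker Q$.

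Each of $Q$, $Q^{-1}$, $\Pi$ is diagonal with entries $1+O(\lambda_l^{-1})$, so it has the form $1+KR$ with $\|R\|\le C$. By (2), $\|KRf\|_2\le C\|f\|_0$. Therefore **$Q$, $Q^{-1}$ and $\Pi$ are bounded in the norms $\|\cdot\|_k$, $k=0,1,2$, uniformly in $\alpha$.**

Set
$$A=QuQ,\qquad U(\tau)=e^{-i\tau A}\Pi.$$
The operator $A$ is self-adjoint on $\mathcal H$, bounded on $\mathcal H$ and on each $H^k$, $k\le2$, and commutes with $\Pi$. For $q=\omega/\rho$, equation (1) becomes
$$\partial_tq+i\alpha uQ^2q=0,\qquad \psi=Kq.$$
So for $q_0=\omega_0/\rho\in\mathcal H$,
$$Qq(t)=U(\alpha t)Qq_0,\qquad \Pi\psi(t)=Q^{-1}KU(\alpha t)Qq_0. \tag{5}$$

Since $1-2/\lambda_l=(l-1)(l+2)/(l(l+1))$, formula (3) gives
$$Ae_l=\gamma_{l+1}e_{l+1}+\gamma_le_{l-1},\qquad \gamma_l^2=\Big(1-\frac{\alpha^2}{l^2}\Big)\frac{l^2-4}{4l^2-1},\qquad 0\le\gamma_l\le\tfrac12. \tag{6}$$

Finally, put
$$D=Q(\partial_y-u)Q.$$
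Then $\|Df\|_k\le C\|f\|_{k+1}$ for $k=0,1$, and $(Df,g)=-(f,Dg)$ for $f,g\in H^1$. Since $\partial_y-u=\frac12[u,L]$, we have $De_l=\frac12[A,L]e_l$, that is,
$$De_l=-(l+1)\gamma_{l+1}e_{l+1}+l\gamma_le_{l-1}. \tag{7}$$

## 3. Two commutators

**Lemma 1.** *For $f\in\mathcal H$,*
$$\alpha^2\int_{\mathbb R}\|KU(s)f\|^2\,ds\le2\|f\|^2. \tag{8}$$
*For $v,g\in H^1$ and $\tau>0$,*
$$\begin{aligned}\tau\,|(U(\tau)(1-A^2)v,g)|\le{}&|(U(\tau)Dv,g)|+|(U(\tau)v,Dg)|\\&+4\alpha^2\int_0^\tau\|KU(s)v\|\,\|KU(s-\tau)g\|\,ds.\end{aligned} \tag{9}$$

*Proof.* Define $Je_l=-\gamma_{l+1}e_{l+1}+\gamma_le_{l-1}$. Then $\|J\|\le1$ and
$$[J,A]e_l=2(\gamma_{l+1}^2-\gamma_l^2)e_l.$$
For $l\ge\max(\alpha,2)$, both factors of $\gamma_l^2$ in (6) are nonnegative and increasing. The second factor is at least $1/7$ at the index $l+1$. Hence
$$\gamma_{l+1}^2-\gamma_l^2\ge\frac17\cdot\frac{\alpha^2(2l+1)}{\lambda_l^2}\ge\frac{\alpha^2}{2\lambda_l^2}.$$
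Since $w=U(s)f$ lies in the range of $\Pi$, it follows that
$$i\frac{d}{ds}(Jw,w)=([J,A]w,w)\ge\alpha^2\|Kw\|^2.$$
Integrating and using $|(Jw,w)|\le\|f\|^2$ gives (8).

Next, (6) and (7) give
$$[D,A]e_l=-\gamma_{l+1}\gamma_{l+2}e_{l+2}+\big(2(l+1)\gamma_{l+1}^2-2l\gamma_l^2\big)e_l-\gamma_l\gamma_{l-1}e_{l-2}.$$
Adding $A^2e_l$ cancels the off-diagonal terms. Write
$$p_l=(4l^2-1)\gamma_l^2=l^2-\alpha^2-4+\frac{4\alpha^2}{l^2}.$$
The diagonal entry of $[D,A]+A^2$ is then
$$(2l+3)\gamma_{l+1}^2-(2l-1)\gamma_l^2=\frac{p_{l+1}-p_l}{2l+1}=1-\frac{4\alpha^2}{\lambda_l^2}.$$
By density, $[D,A]=1-A^2-4\alpha^2K^2$ on $H^1$.

Since $A$ is bounded on $H^1$, we may differentiate to get
$$i\frac d{ds}\big(DU(s)v,\,U(s-\tau)g\big)=\big(U(\tau)(1-A^2)v,\,g\big)-4\alpha^2\big(KU(s)v,\,KU(s-\tau)g\big).$$
The differentiated inner product equals $(U(\tau)Dv,g)$ at $s=0$ and $-(U(\tau)v,Dg)$ at $s=\tau$. Integrating over $[0,\tau]$ gives (9). ∎

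## 4. Inverting $1-A^2$

The next lemma deals with the degeneracy of $u'$ at infinity.

**Lemma 2.** *For each $F\in L^2$ there is $v\in H^2$ with*
$$(1-A^2)v=KF,\qquad \|v\|_2\le C\|F\|_0.$$

*Proof.* For $\sigma=\pm1$, consider the equation
$$\alpha^2\chi-\chi''+2(\sigma+u)\chi'=(1+\sigma u)QF. \tag{10}$$
The sesquilinear form of the left side, taken with respect to $dy$, is bounded on $H^1$. By (4), its real part at $\chi$ is
$$\|\chi\|_1^2+\int(\sigma+u)(|\chi|^2)'\,dy=\|\chi\|_1^2-\|\chi\|^2\ge\tfrac12\|\chi\|_1^2.$$
The Lax–Milgram lemma gives a solution with $\|\chi\|_1\le C\|F\|_0$. Equation (10) then gives $\|\chi\|_2\le C\|F\|_0$.

Using $u''=-2u\rho$ and $\rho=(1-\sigma u)(1+\sigma u)$, we compute
$$(\alpha^2-\partial_y^2)\big[(1-\sigma u)\chi+2\sigma K(u\chi)\big]=(1-\sigma u)(\alpha^2\chi-\chi'')+2\sigma\rho\chi'=\rho\,QF.$$
Hence $\chi-\sigma Q^2(u\chi)=KQF=QKF$.

Put $v_\sigma=KF+\sigma Q(u\chi)$. Then $\|v_\sigma\|_2\le C\|F\|_0$ and $Qv_\sigma=\chi$. Thus
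$$(1-\sigma A)v_\sigma=v_\sigma-\sigma Q(u\chi)=KF.$$
The function $v=\frac12(v_1+v_{-1})$ has the required properties. ∎

## 5. Decay of the symmetrized flow

**Proposition 3.** *For all $\alpha\ge1$ and $t\in\mathbb R$,*
$$\|KU(\alpha t)f\|_1\le C\alpha^{-2}\langle t\rangle^{-1}\|f\|_1,\qquad \|KU(\alpha t)KF\|_0\le C\alpha^{-4}\langle t\rangle^{-2}\|F\|_0.$$

*Proof.* Let $\varepsilon(\tau)$ be the operator norm of $S(\tau)=KU(\tau)K$ on $L^2$. By (2), $\varepsilon\le\alpha^{-4}$. Complex conjugation shows that $\varepsilon$ is even. Writing a test function in $L^2$ as $(\alpha^2-\partial_y^2)g$ gives
$$\varepsilon(\tau)=\sup\big\{|(U(\tau)KF,g)|:\ \|F\|_0=\|g\|_2=1\big\}. \tag{11}$$

*Step 1: $\varepsilon$ controls two other norms.* The operator $S=S(\tau)$ is compact on $\mathcal H$, and $S^*=S(-\tau)$. Choose $h\ne0$ with $S^*Sh=\|S\|^2h$. Then $h$ is in the range of $K$, hence in $L^2$. Taking $L^2$ norms gives $\|S\|\le\varepsilon(\tau)$.

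Write $U=U(\tau)$, and let $r$ denote the spectral radius on $\mathcal H$. Since $r$ is invariant under cyclic permutation of factors,
$$\|K^{1/2}UK^{1/2}\|^2=r(K^{1/2}U^*KUK^{1/2})=r(U^*S)\le\varepsilon(\tau).$$
By (4), this says that
$$\|KU(\tau)f\|_1\le\varepsilon(\tau)^{1/2}\|f\|_1,\qquad |(U(\tau)f,g)|\le\varepsilon(\tau)^{1/2}\|f\|_1\|g\|_1. \tag{12}$$

Now let $g\in H^2$ and $w=KU(\tau)g$. By (2) and (12), $\|w\|_0\le\alpha^{-2}\varepsilon(\tau)^{1/2}\|g\|_2$. By (11),
$$\|w\|^2=(U(-\tau)Kw,g)\le\varepsilon(\tau)\|w\|_0\|g\|_2.$$
Therefore
$$\|KU(\tau)g\|\le\alpha^{-1}\varepsilon(\tau)^{3/4}\|g\|_2. \tag{13}$$

*Step 2: closing the estimate.* Fix $T>0$ and set
$$N=\sup_{0\le\tau\le T}\alpha^2\tau^2\varepsilon(\tau)<\infty.$$
Let $0<\tau\le T$ and $\|F\|_0=\|g\|_2=1$. Apply (9) with the function $v$ from Lemma 2. The left side is $\tau|(U(\tau)KF,g)|$.

We have $\|Dv\|_1+\|Dg\|_1\le C$ and $\|v\|_1+\|g\|_1\le C/\alpha$. By (12), the first two terms on the right of (9) are at most
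$$C\alpha^{-1}\varepsilon(\tau)^{1/2}\le\frac{CN^{1/2}}{\alpha^2\tau}.$$

Split the integral in (9) at $\tau/2$. For $s\in[\tau/2,\tau]$, estimate (13) gives
$$\|KU(s)v\|\le C\alpha^{-1}N^{3/4}(\alpha\tau)^{-3/2}.$$
By Cauchy–Schwarz, (8) and (2),
$$\int_{\tau/2}^\tau\|KU(s-\tau)g\|\,ds\le\tau^{1/2}\alpha^{-1}\|g\|\le\tau^{1/2}\alpha^{-3}.$$
On $[0,\tau/2]$, exchange the roles of $v$ and $g$. The last term of (9) is therefore at most $C\alpha^{-7/2}N^{3/4}/\tau$.

Multiply (9) by $\alpha^2\tau$ and take the supremum over $F$, $g$ and $\tau$. By (11),
$$N\le C(N^{1/2}+N^{3/4}).$$
So $N\le C$, independently of $T$ and $\alpha$. Together with $\varepsilon\le\alpha^{-4}$, this gives $\varepsilon(\alpha t)\le C\alpha^{-4}\langle t\rangle^{-2}$, which is the second assertion. The first follows from (12). ∎

## 6. Proof of the theorem

### Part (i)

Let $0\ne\varphi\in H^2$ solve the Rayleigh equation. If $c=\pm1$, the equation reads $\varphi''-\alpha^2\varphi=2u(u+c)\varphi$. Multiplying by $\bar\varphi$ and integrating gives
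$$\int\big(|\varphi'+(u+c)\varphi|^2+\alpha^2|\varphi|^2\big)\,dy=0,$$
which is impossible.

Let $c\ne\pm1$ and $q=L\varphi\in L^2_{\rm loc}$. Then $(u-c)q=2u\varphi$, so $q=O(|\varphi|)$ near infinity and $q\in\mathcal H$. Thus $\varphi=Kq$ and $uQ^2q=cq$, which gives $A(Qq)=cQq$.

If $Qq\neq0$, then $c$ is real and $\|KU(s)Qq\|$ is a nonzero constant, contradicting (8). Hence $Qq=0$. This forces $\alpha=1$, $\varphi\in\mathbb CY$ and $c=0$. Conversely, $Y$ is a solution in that case, because $LY=2Y$.

### Part (ii)

If $w=\omega_0/\rho^2\in H^2$, then $q_0=KLq_0$, where
$$Lq_0=\alpha^2w-w''+4uw'+(2-6u^2)w. \tag{14}$$
Thus $\|Lq_0\|_0\le C\alpha^2\|\omega_0/\rho^2\|_{H^2}$. Also $\|q_0\|_1\le\alpha\|\omega_0/\rho\|_{H^1}$. By (5) and Proposition 3, for every $\alpha\ge1$,
$$\begin{aligned}\|\Pi\psi(t)\|_1&\le C\alpha^{-1}\langle t\rangle^{-1}\|\omega_0/\rho\|_{H^1},\\ \|\Pi\psi(t)\|_0&\le C\alpha^{-2}\langle t\rangle^{-2}\|\omega_0/\rho^2\|_{H^2}.\end{aligned} \tag{15}$$
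For $\alpha\ge2$ we have $\Pi=1$, and this is (ii).

### Part (iii)

Let $\alpha=1$. Since $\overline{\omega(-t)}$ also solves (1), it suffices to treat $t\ge0$. Write
$$\psi(t)=\Pi\psi(t)+\beta(t)Y,\qquad M_k=\|\omega_0/\rho^k\|_{H^{k+1}}\quad(k=1,2),$$
and note that $M_1\le CM_2$. By (15), it remains to prove that $|\beta(t)-\beta_+|\le CM_k\langle t\rangle^{-k}$.

*Convergence of $\beta$.* Put $f=Qq_0$. We claim that
$$\|KU(t)f\|+\|KU(t)Df\|\le CM_k\langle t\rangle^{-k},\qquad k=1,2. \tag{16}$$
For $k=1$, this follows from Proposition 3 and $\|f\|_1+\|Df\|_1\le CM_1$.

For $k=2$, write $f=KF$ with $F=QLq_0$. By (14), $\|F\|_1\le CM_2$. Formulas (6) and (7) give
$$DK=K(D-2A+2DK)\quad\text{on }H^1,$$
since both sides send $e_l$ to $-l^{-1}\gamma_{l+1}e_{l+1}+(l+1)^{-1}\gamma_le_{l-1}$. Hence $Df=K\widetilde F$ with $\|\widetilde F\|_0\le CM_2$, and Proposition 3 gives (16).

By (5), $\partial_t\psi=-iKuQ\,U(t)f$. Pair this with $Y$, and use that $KY=Y/2$ and that $uY$ is a multiple of $e_2$. We obtain
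$$\beta'(t)=(U(t)f,g),$$
where $g$ is a fixed multiple of $e_2$. Consequently
$$\beta''=-i(U(t)f,Ag),\qquad (\beta+\beta'')'=(U(t)(1-A^2)f,g).$$

The functions $g$, $Ag$ and $Dg$ are fixed finite combinations of the $e_l$, so each has the form $Kh$ with $\|h\|_0\le C$. Hence (16) gives
$$|\beta'(t)|+|\beta''(t)|\le CM_k\langle t\rangle^{-k}, \tag{17}$$
and Proposition 3 gives $\|KU(s)g\|\le C\langle s\rangle^{-2}$. Now (9) and (16) yield
$$t\,|(\beta+\beta'')'(t)|\le CM_k\Big(\langle t\rangle^{-k}+\int_0^t\langle s\rangle^{-k}\langle t-s\rangle^{-2}\,ds\Big)\le CM_k\langle t\rangle^{-k}.$$
So $\beta+\beta''$ has a limit $\beta_\infty$, and differs from it by at most $CM_kt^{-k}$ for $t\ge1$. Using (17), we conclude that
$$|\beta(t)-\beta_\infty|\le CM_k\langle t\rangle^{-k}\qquad(t\ge0). \tag{18}$$

*The value of the limit.* Since $QY=0$, the function
$$\frac{q(t)-q_0}{u}=-i\int_0^tQ^2q(s)\,ds$$
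is orthogonal to $Y$. On the other hand, Duhamel's formula for $\partial_tq+iuq=2iu\psi$ gives
$$\frac{q(t)-q_0}{u}=\frac{e^{-itu}-1}{u}\,q_0+2i\int_0^te^{-isu}\psi(t-s)\,ds. \tag{19}$$

For $\phi\in H^1$, the function $\phi Y$ has supremum and total variation at most $C\|\phi\|_1$. One integration by parts in $z=\tanh y$ therefore gives
$$|(e^{-isu}\phi,Y)|\le C\langle s\rangle^{-1}\|\phi\|_1.$$
Pair (19) with $Y$ and replace $\psi(t-s)$ by $\beta_\infty Y$. By (15) and (18), the error is at most
$$CM_1\int_0^t\langle s\rangle^{-1}\langle t-s\rangle^{-1}\,ds,$$
which tends to zero. Carrying out the $s$-integral, we find that as $t\to+\infty$,
$$\int_{-1}^1\frac{e^{-itz}-1}{z}\,\Phi(z)\,dz\longrightarrow0,\qquad\text{where }\ \Phi(\tanh y)=\big(q_0(y)-2\beta_\infty Y(y)\big)Y(y).$$

Since $q_0\in H^2$, the quotient $(\Phi(z)-\Phi(0))/z$ is bounded. By the Riemann–Lebesgue lemma and Dirichlet's integral, the same expression tends to
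$$-i\pi\Phi(0)-\mathrm{p.v.}\!\int_{-1}^1\frac{\Phi(z)}z\,dz=-i\pi(b_0-2\beta_\infty)-a_0.$$
Here we used that $Y^2$ is even and that $q_0Y\,dz/z=\omega_0\,dy/\sinh y$. Therefore
$$\beta_\infty=\frac{a_0+i\pi b_0}{2\pi i}=\beta_+.$$
With (15) and (18), this proves (iii). ∎
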